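\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{{\rm R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\upto}{\nearrow}
\newcommand{\downto}{\searrow}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title[Orbifold limits of 4D Ricci flow]{Orbifold limits of four dimensional
Ricci flows with bounded scalar curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E20}
\keywords{Ricci flow, scalar curvature, orbifold}

\begin{abstract}
We give a short proof of the following theorem of M.~Simon. A Ricci flow on a
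closed four manifold whose scalar curvature stays bounded up to a finite time
$T$ converges uniformly, as $t\upto T$, to a $C^0$ Riemannian orbifold with
finitely many orbifold points, and the orbifold Ricci flow continues it from
there. The estimates on the rate of convergence are included. The proof rests
on one barrier argument, in which the heat flow of a Lipschitz function is
compared with the curvature, and on Laplacian comparison along geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^4,g(t))_{t\in[0,T)}$ be a smooth solution to the Ricci flow
$\partial_tg=-2\Rc(g)$ on a closed connected four manifold, with $T<\infty$ and
$|\Sc|\le1$. M.~Simon \cite{Si2} described the limit of such a solution as
$t\upto T$, and showed how to continue the flow from it. We give a short proof
of his theorem, which consists of the five statements below. Here $d_t$ and
$B_t(p,r)$ are the distance and the balls of $g(t)$.

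\medskip\noindent
(i) {\bf The curvature energy is bounded.}\\
We have $\int_M|\Rm|^2d\mu_t\le K<\infty$ for all $t\in[0,T)$
(Lemma \ref{cover}).

\medskip\noindent
(ii) {\bf Rates in the regular and singular regions.}\\
There are $\ep_0,\Lambda>0$ such that the following holds for every $t$ close to
$T$. If the energy of $B_t(p,\Lambda\sqrt{T-t})$ at time $t$ is at most $\ep_0$,
then on the concentric ball of half the radius, and at all times in $[t,T)$,
\[
|\nabla^k\Rm|\le C_k(T-t)^{-1-k/2},\qquad |\Rc|\le C(T-t)^{-1/2}.
\]
The remaining points $p$ lie in a bounded number of balls of radius
$C\sqrt{T-t}$ (Theorem \ref{regions}).

\medskip\noindent
(iii) {\bf Distances are uniformly continuous in time.}\\
We have $|d_t-d_s|\le C\sqrt{|t-s|}$ on $M\times M$ for all $s,t\in[0,T)$
(Theorem \ref{holder}).

\medskip\noindent
(iv) {\bf The limit is a $C^0$ Riemannian orbifold.}\\
As $t\upto T$, $(M,d_t)$ converges uniformly to a $C^0$ Riemannian orbifold
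$(X,d_X)$ with finitely many orbifold points. Away from these points the
convergence is smooth. At distance $r$ from one of them,
$|\nabla^k\Rm|=o(r^{-2-k})$ (Theorems \ref{limit}, \ref{cones} and
\ref{orbifold}).

\medskip\noindent
(v) {\bf The orbifold Ricci flow continues the solution.}\\
There is a smooth orbifold Ricci flow $(X,\hat g(t))_{t\in(0,\hat T)}$ which
converges to $(X,d_X)$ in the Gromov--Hausdorff sense as $t\downto0$
(Theorem \ref{extend}).

\medskip
In \cite{Si2}, (ii) is proved at certain \emph{good} times, and (iii) without a
modulus. Bamler and Zhang independently obtained (i) and the convergence to an
orbifold \cite{BZ1}, and later the modulus in (iii) \cite{BZ2}. What is new here
is the proof.

We work with the largest $1$-Lipschitz function $\rho$ lying below
$|\Rm|^{-1/2}$ and below a small constant. The heat flow of a $1$-Lipschitz
function stays $1$-Lipschitz, and it moves with speed $O(t^{-1/2})$ when $\Sc$ is
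bounded. It is therefore a barrier for $\rho$, in both directions of time. This
gives $|\Rc|\le C/\rho$, and the Gauss--Bonnet formula then shows that $1/\rho$
is bounded by a multiple of the inverse distance to a bounded number of points.
With such a Ricci bound, ordinary Laplacian comparison is enough to show that
the tangent cones of $X$ are flat cones with connected links.

Like \cite{Si2} and \cite{BZ1}, we start from the known two-sided bounds on the
volume of balls. After that, no heat kernel estimate is used. Nor do we need the
integral estimates of \cite{Si1}, the harmonic radius, Perelman's pseudolocality
theorem, Moser iteration, volume comparison under integral Ricci bounds, or any
orbifold compactness theorem.

\section{Setup, earlier work and notation}

The following {\it basic assumptions} are in force throughout.
\begin{itemize}
\item[(a)] $M$ is a closed connected smooth four manifold.
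\item[(b)] $g(t)$, $t\in[0,T)$, is a smooth Ricci flow on $M$, and $0<T<\infty$.
\item[(c)] $|\Sc|\le1$ on $M\times[0,T)$.
\end{itemize}
Any finite bound on $|\Sc|$ reduces to (c) by parabolic scaling.

A bound on $\Rm$ \cite{Ha1} or on $\Rc$ \cite{Se} allows a smooth extension past
$T$. For bounded scalar curvature, the results (i)--(v) were carried over to
integral assumptions in \cite{Hk,LS}, and convergence in higher dimensions is
treated in \cite{Ba}. The recent preprint \cite{OAI} asserts that under the basic
assumptions the flow even extends smoothly on $M$. Its argument begins with a
degeneration theory of the kind proved here, and continues with an analysis of
bubble trees and an inequality from a companion paper. We make no use of it.

The closest earlier work to Sections \ref{heatsec}--\ref{singsec} is \cite{BZ1}.
From it we take three ideas: controlling $\Delta u$ for a heat solution $u$ by
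means of the evolution of $\Sc$ (Lemma 3.1 there); propagating curvature bounds
backwards with a heat solution and an improved Ricci estimate (Theorem 1.5 and
Lemma 6.1); and combining that estimate with the Gauss--Bonnet formula (Theorem
1.8). The improved Ricci estimate goes back to Wang \cite{Wa}. The heat flow of a
distance function is used in \cite{BZ2}, together with Gaussian bounds. Heat
kernels with an added drift are used as cutoffs, in both time directions, in
\cite[Section 3.1]{OAI}. Our simplification is to estimate the heat flow of
Lipschitz data directly and to compare it with the envelope $\rho$, so that no
cutoff has to be built.

The packing argument in Lemma \ref{rough} is of the kind found in
\cite{To,BZ1,Si2}, and the shortcuts in Theorem \ref{holder} come from
\cite{Si2}. Lemma \ref{neck} replaces Simon's version of the neck lemma of
Anderson and Cheeger \cite{AC}; it is modelled on the fact that most geodesics
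avoid a small set \cite{CC2}. The use of $r^{-2}$ to detect a cone follows
\cite{CC1}, and the pasting of annuli follows \cite{An,BKN,Ti}. Section
\ref{extsec} uses the method of \cite{Shi,Si0}. These arguments are all proved
below in the form in which we need them.

\medskip\noindent
{\bf Notation.} We write $\Box=\partial_t-\Delta$, and $d\mu_t$, $\vol_t$ for the
measure of $g(t)$. Positive constants $c,C,C_k$ may change from line to line.
They depend only on $(M,g(0))$, $T$ and $k$. The Euclidean metric is $\delta$,
$D_a=\{y\in\R^4:|y|<a\}$, and $D_{a,b}=\{a<|y|<b\}$.

\medskip\noindent
{\bf Results used.} We use the interior estimates for linear parabolic equations
and systems \cite{LSU,Li}, short time existence for the Ricci--DeTurck flow of a
smooth metric on a closed orbifold \cite{DeT,Ha3,KL}, and the following.

\smallskip\noindent
(A) {\it Volume bounds} (\cite{Pe,Ye,Zh1} for the lower bound, \cite{Zh2,CW} for
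the upper). There is $\kappa>0$ such that
\begin{equation}\label{vol}
\kappa r^4\le\vol_tB_t(x,r)\le\kappa^{-1}r^4
\qquad(x\in M,\ t\in[0,T),\ r\le1).
\end{equation}
Since $\partial_td\mu_t=-\Sc\,d\mu_t$, the measures $d\mu_t$ are uniformly
equivalent. So the upper bound holds for all $r$, after decreasing $\kappa$. Also,
a maximal family of disjoint unit balls has boundedly many members, and their
doubles cover the connected space $M$. Hence $d_t\le C$.

\smallskip\noindent
(B) {\it Local regularity} \cite{Shi,CGT}. If $|\Rm|\le r^{-2}$ on
$B_t(x,r)\times[t-r^2,t]$, then $|\nabla^k\Rm|\le C_kr^{-2-k}$ on
$B_t(x,r/2)\times[t-r^2/2,t]$. In any Riemannian four manifold, a relatively
compact ball $B(x,r)$ with $|\Rm|\le r^{-2}$ and volume at least $\kappa r^4$ has
injectivity radius at least $c(\kappa)r$ at $x$.

\smallskip\noindent
(C) {\it Gauss--Bonnet.}
$\int_M(|\Rm|^2-4|\Rc|^2+\Sc^2)\,d\mu_t=32\pi^2\chi(M)$.

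\smallskip\noindent
(D) {\it Laplacian comparison.} Let $\gamma$ be a unit speed geodesic from $p$,
and let $J$ be the volume density along $\gamma$ in polar coordinates at $p$.
Before the cut point,
\begin{equation}\label{riccati}
(\log J)'(a)=\Delta d(p,\cdot)\big|_{\gamma(a)}
\le\frac3a+\frac1{a^2}\int_0^ab^2\,|\Rc|(\gamma(b))\,db .
\end{equation}

\smallskip\noindent
(E) {\it Local Cheeger--Gromov compactness} (see \cite{An,Ha2}). Let $(U_i,l_i)$
be Riemannian four manifolds, possibly incomplete and disconnected, with
functions $r_i:U_i\to(0,\infty)$, $|\nabla r_i|\le1$. Suppose that for any
$0<a<b$ and large $i$ the set $\{a\le r_i\le b\}$ is compact and nonempty, and
that its volume, its inverse injectivity radius and each $|\nabla^k\Rm|$ on it
are bounded independently of $i$. Then, along a subsequence, there are a
Riemannian manifold $(F,l_\infty)$, a proper function
$r_\infty:F\to(0,\infty)$, and embeddings $\Phi_i$ into $U_i$ of open sets
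exhausting $F$, with these properties. On compact sets
$\Phi_i^*l_i\to l_\infty$ smoothly and $r_i\circ\Phi_i\to r_\infty$ uniformly.
For any $0<a<b$ and large $i$,
\[
\Phi_i(\{a/2<r_\infty<2b\})\supseteq\{a\le r_i\le b\}.
\]

\section{Heat flow of Lipschitz functions, and distance control}\label{heatsec}

\begin{lemma}\label{heat}
Let $u_0$ be $1$-Lipschitz for $d_s$, and let $u$ solve $\Box u=0$ on
$M\times(s,T)$ with $u(\cdot,s)=u_0$. Then, with $\beta=5+2T$,
\[
|\nabla u|\le1,\qquad |\partial_tu|\le\frac{\beta}{\sqrt{t-s}},\qquad
|u(\cdot,t)-u_0|\le2\beta\sqrt{t-s}.
\]
\end{lemma}

\begin{proof}
By approximation we may take $u_0$ smooth. Under Ricci flow,
\[
\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad
\Box\Delta u=2\langle\Rc,\nabla^2u\rangle,\qquad \Box\Sc=2|\Rc|^2 .
\]
The first identity gives $|\nabla u|\le1$. For a constant $\lambda>0$ and either
sign, put
\[
H=\pm\Delta u+\lambda(|\nabla u|^2-1)-\lambda^{-1}(\Sc+1).
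\]
Then $H\le\pm\Delta u\le H+\lambda+2/\lambda$. Where $H>0$,
\[
\Box H\le2|\Rc||\nabla^2u|-2\lambda|\nabla^2u|^2-2\lambda^{-1}|\Rc|^2
\le-\lambda|\nabla^2u|^2\le-\tfrac\lambda4H^2 .
\]
The maximum principle gives $H\le4/(\lambda(t-s))$. For a given $t$ choose
$\lambda=(t-s)^{-1/2}$. This proves the second estimate, and the third follows by
integration.
\end{proof}

\begin{lemma}\label{rough}
There is $\alpha\ge1$ such that, for $0\le s\le t<T$,
\[
d_s\le d_t+4\beta\sqrt{t-s},\qquad d_t\le\alpha\,(d_s+\sqrt{t-s}).
\]
\end{lemma}

\begin{proof}
Lemma \ref{heat} with $u_0=d_s(x,\cdot)$ gives
\[
d_s(x,y)=u_0(y)-u_0(x)\le u(y,t)-u(x,t)+4\beta\sqrt{t-s}
\le d_t(x,y)+4\beta\sqrt{t-s}.
\]
For the second inequality let $s<t$ and $r=d_s(x,y)+\sqrt{t-s}$. As $d_t\le C$, we
may assume $r\le1$. Take a maximal family of disjoint balls $B_t(z_j,r)$ with
centres in $B_s(x,r)$. By the first inequality they lie in
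$B_s(x,(2+4\beta)r)$, so \eqref{vol} bounds their number by $C$. The balls
$B_t(z_j,2r)$ cover the connected set $B_s(x,r)$, which contains $x$ and $y$.
Hence $d_t(x,y)\le Cr$.
\end{proof}

\section{The curvature radius}\label{regsec}

Where the curvature is bounded at scale $r$, the Ricci tensor is smaller than the
full curvature by a factor $r$.

\begin{lemma}\label{local}
Let $r\le1$, $r^2\le t$, and $|\Rm|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$. Then
$|\nabla^k\Rc|(x,t)\le C_kr^{-1-k}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Rescale the cylinder to unit size, so that $|\Sc|\le r^2$. Use normal coordinates
at $x$ for the final metric. By (A), (B) and the flow equation, on a cylinder of
definite size the metrics are uniformly equivalent to $\delta$ and have bounded
derivatives of every order. Let $\eta\ge0$ be a cutoff for this cylinder which
vanishes near its bottom and its side. From $\Box\Sc=2|\Rc|^2$,
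\[
2\iint\eta|\Rc|^2=\int\eta\Sc\,\Big|_{\rm top}
-\iint\Sc\,(\partial_t\eta+\Delta\eta-\Sc\eta)\le Cr^2 .
\]
The Ricci tensor solves the linear system $\Box\Rc=\Rm*\Rc$, whose coefficients
are bounded in every $C^k$. Interior estimates give $|\nabla^k\Rc|\le C_kr$ at the
centre of the top. Now scale back.
\end{proof}

Put $w=|\Rm|^{-1/2}\in(0,\infty]$. Let $\rho_0\in(0,1]$ be so small that
$\rho_0^2\le T/2$ and $\rho_0\le w$ on $M\times[0,T/2]$. It will be decreased
once more and then fixed. Until then, no constant depends on it.

\begin{defi}
The {\it curvature radius} is
\[
\rho(x,t)=\min\Big\{\rho_0,\ \min_{y\in M}\big(w(y,t)+d_t(x,y)\big)\Big\}.
\]
We call $(y,t)$ a {\it peak} if $w(y,t)=\rho(y,t)<\rho_0$.
\end{defi}

The function $\rho$ is positive and continuous on $M\times[0,T)$. At each time it
is the largest $1$-Lipschitz function below $\min\{w,\rho_0\}$. In particular
$|\Rm|\le\rho^{-2}$. Peaks occur only when $t>T/2$. If $\rho(x,t)<\rho_0$, then a
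point $y$ attaining the minimum has $\rho(y,t)\ge\rho(x,t)-d_t(x,y)=w(y,t)$. So
\begin{equation}\label{nearpeak}
\rho(x,t)=\rho(y,t)+d_t(x,y)\quad\text{for some peak }(y,t).
\end{equation}

A $1$-Lipschitz barrier can first touch $w$ only at a peak. This is the reason
for the definition.

\begin{lemma}\label{barrier}
Let $\varphi$ be continuous on $M\times[s,t]$ and smooth on $M\times(s,t]$, with
$|\nabla\varphi|\le1$ and $\varphi<a\le\rho_0$. Suppose that $|\partial_tw|\le A$
at all peaks in $M\times(s,t]$ with $w<a$. Suppose also that either
\begin{itemize}
\item[(a)] $\partial_t\varphi>A$, and $\varphi<w$ at time $t$, or
\item[(b)] $\partial_t\varphi<-A$, and $\varphi<w$ at time $s$.
\end{itemize}
Then $\varphi\le\rho$ on $M\times[s,t]$.
\end{lemma}

\begin{proof}
It suffices to show $\varphi\le w$. If this fails, let $\tau$ be the last time in
case (a), and the first time in case (b), at which $\varphi\ge w$ somewhere. Then
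$\tau\in(s,t)$. At time $\tau$ we have $\varphi\le w$, with equality at some $y$.
Hence $\varphi\le\rho\le w$ at that time, and $(y,\tau)$ is a peak with $w<a$. At
this point $\partial_t(w-\varphi)$ is negative in case (a) and positive in case
(b). Either sign contradicts the choice of $\tau$.
\end{proof}

\begin{theo}\label{radius}
Let $\Lambda=16\beta+8$. If $\rho_0$ is small enough, then on $M\times[0,T)$
\begin{equation}\label{curv}
|\nabla^k\Rm|\le C_k\rho^{-2-k},\qquad|\nabla^k\Rc|\le C_k\rho^{-1-k},
\end{equation}
and for $s\le t$
\begin{equation}\label{forward}
\rho(x,t)\ge\rho(x,s)-\tfrac14\Lambda\sqrt{t-s}.
\end{equation}
\end{theo}

\begin{proof}
Let $\theta=1/(16\alpha(\beta+1))$. Call $(x,t)$ {\it stable} if
\[
\rho(x,s)\ge\theta\rho(x,t)\quad\text{for all }s\in[0,t]
\text{ with }t-s\le\theta^2\rho(x,t)^2 .
\]

\noindent{\bf Step 1: stability gives the estimates.} Let $t>T/2$ and
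$r=\rho(x,t)$, and suppose that all points $(z,t)$ with $\rho(z,t)\le2r$ are
stable. On $B_t(x,r/2)$ we have $r/2\le\rho(\cdot,t)\le2r$. So
$|\Rm|\le(\theta r/2)^{-2}$ on this ball during $[t-(\theta r/2)^2,t]$. By (B) and
Lemma \ref{local}, \eqref{curv} holds at $(x,t)$. The variation formula for the
curvature gives
\[
\big|\partial_t|\Rm|\big|\le C\big(|\nabla^2\Rc|+|\Rm||\Rc|\big)\le Cr^{-3}.
\]
If $(x,t)$ is a peak, then $|\Rm|=r^{-2}$ there, and so $|\partial_tw|\le A$ for a
constant $A$ independent of $\rho_0$. We now fix $\rho_0<1/A$.

\smallskip\noindent{\bf Step 2: every point is stable.} Suppose that
$M\times[0,T']$ contains unstable points for some $T'<T$. The infimum of $\rho$
over these points is positive. So there is one, $(x,t)$, with $r=\rho(x,t)$, such
that all points of $M\times[0,T']$ with $\rho\le r/2$ are stable. By Step 1,
$|\partial_tw|\le A$ at all peaks in $M\times[0,t]$ with $w<r/4$.

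Let $0<t-s\le\theta^2r^2$. Let $u$ be the heat flow of $\theta r-d_s(x,\cdot)$
from time $s$, and put
\[
\varphi(\cdot,\tau)=u(\cdot,\tau)+(2\beta+2)\sqrt{\tau-s},\qquad\tau\in[s,t].
\]
By Lemma \ref{heat}, $|\nabla\varphi|\le1$,
$\partial_\tau\varphi\ge(\tau-s)^{-1/2}\ge1/\rho_0>A$, and
\[
\varphi\le(4\beta+3)\theta r-d_s(x,\cdot)<r/4 .
\]
If $\varphi(z,t)>0$, then $d_s(x,z)<(4\beta+3)\theta r$, and Lemma \ref{rough}
gives $d_t(x,z)\le\alpha(4\beta+4)\theta r=r/4$. So
$w(z,t)\ge\rho(z,t)\ge3r/4$. Thus $\varphi<w$ at time $t$. Lemma \ref{barrier}(a)
with $a=r/4$ gives $\rho(x,s)\ge\varphi(x,s)=\theta r$. Hence $(x,t)$ is stable, a
contradiction.

\smallskip\noindent{\bf Step 3: conclusion.} Steps 1 and 2 prove \eqref{curv} for
$t>T/2$, and it holds on $M\times[0,T/2]$ by compactness. They also show that
$|\partial_tw|\le A$ at every peak. Inequality \eqref{forward} is trivial if
$t-s>\rho_0^2$. Otherwise let $u$ be the heat flow of $\rho(\cdot,s)$. For
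$\ep>0$, Lemma \ref{barrier}(b) applies with $a=\rho_0$ to
$\varphi=u-(2\beta+2)\sqrt{\tau-s}-\ep$. Letting $\ep\to0$ and using Lemma
\ref{heat} we obtain \eqref{forward}.
\end{proof}

By \eqref{forward}, the limit $\rho_T(x)=\lim_{t\upto T}\rho(x,t)$ exists, and
\begin{equation}\label{rhoT}
\rho(x,t)\le\rho_T(x)+\tfrac14\Lambda\sqrt{T-t}.
\end{equation}

\section{The regular and the singular region}\label{singsec}

At a peak $(y,t)$ with $r=\rho(y,t)$ we have $|\Rm|=r^{-2}$, and
$|\nabla\Rm|\le Cr^{-3}$ on $B_t(y,r/2)$. So $|\Rm|\ge r^{-2}/2$ on $B_t(y,cr)$. By
\eqref{vol} there is a constant $\ep_0>0$, now fixed, such that
\begin{equation}\label{energy}
\int_{B_t(y,\rho(y,t)/2)}|\Rm|^2d\mu_t>\ep_0\quad\text{at every peak }(y,t).
\end{equation}

\begin{lemma}\label{cover}
There are constants $K$ and $N$ such that the following holds at each time
$t\in[0,T)$. We have $\int_M|\Rm|^2d\mu_t\le K$. There is a nonempty set
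$Y_t\subseteq M$ of at most $N$ points with
\begin{equation}\label{Y}
\dist_t(\cdot,Y_t)\le2\rho\quad\text{wherever }\rho<\rho_0 .
\end{equation}
Moreover, for $0<a\le\rho_0$,
\begin{equation}\label{rho2}
\int_{\{\rho<a\}}\rho^{-2}d\mu_t\le Ca^2 .
\end{equation}
\end{lemma}

\begin{proof}
We omit the time from the notation. Choose a maximal family of peaks
$y_1,\dots,y_n$ for which the balls $B(y_j,\rho(y_j)/2)$ are disjoint. It is
finite by \eqref{energy}. For any peak $y$ there is $j$ with
\[
d(y,y_j)<\tfrac12\big(\rho(y)+\rho(y_j)\big)\le\rho(y)+\tfrac12d(y,y_j),
\]
so that $d(y,y_j)<2\rho(y)$. Together with \eqref{nearpeak}, this shows that
$\min_jd(\cdot,y_j)\le2\rho$ wherever $\rho<\rho_0$.

Thus $\vol\{\rho<a\}\le Cna^4$ for $a\le\rho_0$. Summing over dyadic scales gives
$\int_{\{\rho<a\}}\rho^{-2}\le Cna^2$. By \eqref{energy}, (C) and \eqref{curv},
\[
n\ep_0\le\int_M|\Rm|^2\le32\pi^2\chi(M)+C\int_M\rho^{-2}\le Cna^2+Ca^{-2},
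\]
where $C$ is independent of $n$, $a$ and $t$. Choose $a$ with $Ca^2\le\ep_0/2$.
This bounds $n$, and then the energy. Take $Y_t=\{y_1,\dots,y_n\}$, or any single
point if $n=0$.
\end{proof}

\begin{theo}\label{holder}
For all $s,t\in[0,T)$ we have $|d_t-d_s|\le C\sqrt{|t-s|}$.
\end{theo}

\begin{proof}
Let $s<t$ and $a=\frac12\Lambda\sqrt{t-s}$. By Lemma \ref{rough} we only need to
bound $d_t-d_s$ from above. As $d_t\le C$, we may assume $a\le\rho_0$.

The closed $d_s$-balls of radius $2a$ about the points of $Y_s$ cover
$\{\rho(\cdot,s)<a\}$. Each has $d_t$-diameter at most $Ca$, by Lemma
\ref{rough}. Outside them, \eqref{forward} gives $\rho\ge a/2$ during $[s,t]$. So
$|\Rc|\le C/a$ there, and lengths grow by a factor of at most $1+C\sqrt{t-s}$.

Follow a minimising $g(s)$-geodesic from $x$ to $y$. Whenever it reaches one of
the balls, jump to its last point in that ball, and disregard that ball
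afterwards. There are at most $N$ jumps, so
\[
d_t(x,y)\le(1+C\sqrt{t-s})\,d_s(x,y)+CNa\le d_s(x,y)+C\sqrt{t-s}.\qedhere
\]
\end{proof}

As in \cite{Si2}, a point $p$ is {\it regular} if there is $r>0$ with
$\int_{B_t(p,r)}|\Rm|^2d\mu_t\le\ep_0$ for all $t\in[0,T)$, and {\it singular}
otherwise. These points form the sets $\Reg(M)$ and $\Sing(M)$. We also put
\[
\Reg_t(M)=\Big\{p\in M:\int_{B_t(p,\Lambda\sqrt{T-t})}|\Rm|^2d\mu_t\le\ep_0\Big\}.
\]

\begin{theo}\label{regions}
There is $v>0$ such that the following holds for all $t\in[T-v,T)$. Write
$r=\Lambda\sqrt{T-t}$.
\begin{itemize}
\item[(a)] Let $p\in\Reg_t(M)$. On $B_t(p,r/2)$, for all $s,s'\in[t,T)$, we have
$\rho(\cdot,s)\ge r/4$ and
\[
|\nabla^k\Rm|(\cdot,s)\le C_kr^{-2-k},\qquad|\Rc|(\cdot,s)\le C/r,
\]
\[
g(s)\le e^{C|s-s'|/r}g(s')\le2g(s').
\]
On this ball $g(s)$ converges smoothly as $s\upto T$.
\item[(b)] $\Reg_t(M)\subseteq\Reg(M)=\{\rho_T>0\}$.
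\item[(c)] There are at most $K/\ep_0$ points $p_j$, depending on $t$, such that
\[
\Sing(M)\subseteq M\setminus\Reg_t(M)\subseteq\bigcup_jB_s(p_j,Cr)
\quad\text{for all }s\in[t,T).
\]
Moreover $B_s(p,br)\subseteq B_{s'}(p,(b+C)r)$ for all $p\in M$, $b>0$ and
$s,s'\in[t,T)$.
\end{itemize}
\end{theo}

\begin{proof}
(a) Take $v$ so small that $r\le\rho_0$. If $\rho(p,t)<r$, then by
\eqref{nearpeak} the ball $B_t(p,r)$ contains one of the balls in
\eqref{energy}, which is impossible. So $\rho(\cdot,t)\ge r/2$ on $B_t(p,r/2)$,
and \eqref{forward} gives $\rho(\cdot,s)\ge r/4$ there. The rest follows from
\eqref{curv} by integrating the flow equation, after decreasing $v$.

(b) A regular point lies in $\Reg_t(M)$ for $t$ close to $T$, and $\rho_T>0$ on
$\Reg_t(M)$ by (a). Conversely, if $\rho_T(p)>0$, then $\inf_t\rho(p,t)>0$. So
$|\Rm|$ is uniformly bounded on $g(t)$-balls of a fixed radius about $p$. By
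\eqref{vol}, $p$ is regular.

(c) Take a maximal family of disjoint balls $B_t(p_j,r)$ with
$p_j\notin\Reg_t(M)$. It has at most $K/\ep_0$ members, and their doubles cover
$M\setminus\Reg_t(M)$. Now apply Theorem \ref{holder}.
\end{proof}

\section{The limit space}\label{limsec}

By Theorem \ref{holder}, $d_t$ converges uniformly to a pseudometric $d_T$. Let
$(X,d_X)$ be the metric space obtained by identifying points at $d_T$-distance
zero, and let $f:M\to X$ be the projection.

\begin{theo}\label{limit}
$(X,d_X)$ is a compact length space, $f$ is continuous, and
\[
|d_t(x,y)-d_X(f(x),f(y))|\le C\sqrt{T-t}.
\]
The set $S=f(\Sing(M))$ is finite. The set $\Reg(M)$ is open and nonempty, and $f$
maps it homeomorphically onto $X\setminus S$. Under this identification, $g(t)$
converges smoothly on compact subsets of $X\setminus S$ to a Riemannian metric
$l$, whose distance agrees locally with $d_X$.
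\end{theo}

\begin{proof}
The estimate is Theorem \ref{holder}. It shows that $f$ is continuous, so that
$X$ is compact, and that $X$ is a Gromov--Hausdorff limit of length spaces, hence
a length space. The function $\rho_T$ descends to a $1$-Lipschitz function on
$X$, and $S$ is its zero set.

By Theorem \ref{regions}(c), $\Sing(M)$ has measure zero. Let $p\in\Reg(M)$, and
choose $t\ge T-v$ with $p\in\Reg_t(M)$. By Theorem \ref{regions}, the ball
$B=B_t(p,r/2)$ consists of regular points, and $g(s)$ converges smoothly on it to
a metric $l$. Also $B_s(p,r/4)\subseteq B$ for all $s\ge t$. Let
$W=\{d_T(p,\cdot)<r/12\}$. For $y,z\in W$ and $s$ close to $T$, the minimising
$g(s)$-geodesics from $y$ to $z$ lie in $B$. So $d_T(y,z)$ is their distance in
$(B,l)$. Since $W$ is the full preimage of a ball in $X$, the claims about
$\Reg(M)$ follow.

Finally choose $t_i\upto T$ such that $f(Y_{t_i})$ converges in the Hausdorff
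sense to a set $Y\subseteq X$. It has at most $N$ points, and \eqref{Y} gives
\begin{equation}\label{Ylim}
\dist(\cdot,Y)\le2\rho_T\quad\text{wherever }\rho_T<\rho_0 .
\end{equation}
Hence $S\subseteq Y$.
\end{proof}

Fix $x\in S$. From now on $r=d_X(x,\cdot)$ and $U=\{0<r<r_1\}$, where $r_1<\rho_0$
is so small that $r=\dist(\cdot,Y)$ on $\{r<2r_1\}$.

\begin{lemma}\label{near}
On $(U,l)$ we have $r/2\le\rho_T\le r$, the injectivity radius is at least $cr$,
and
\[
|\nabla^k\Rm|\le C_kr^{-2-k},\qquad \int_U|\Rm|^2\le K,\qquad
\vol(U\cap\{r<a\})\le Ca^4 .
\]
Moreover $\Delta r^{-2}\ge-Cr^{-3}$ on $U$ in the sense of distributions.
\end{lemma}

\begin{proof}
We have $\rho_T\le r$ because $\rho_T(x)=0$, and $\rho_T\ge r/2$ by \eqref{Ylim}.
The curvature, energy and volume bounds pass to the limit from \eqref{curv},
Lemma \ref{cover} and \eqref{vol}. The injectivity radius bound then follows from
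(B).

Let $r_t=\dist_t(\cdot,Y_t)$. By \eqref{Y} and the diameter bound,
$r_t\le C\rho$ on all of $M$, so $|\Rc|\le C/r_t$. Along a shortest geodesic from
$Y_t$, the function $r_t$ is the arclength. So \eqref{riccati} gives
\[
\Delta r_t\le3/r_t+C
\]
almost everywhere. As $r_t$ is locally semiconcave on $M\setminus Y_t$, this also
holds there in the sense of distributions. Therefore
$\Delta r_t^{-2}=6r_t^{-4}-2r_t^{-3}\Delta r_t\ge-Cr_t^{-3}$. On compact subsets
of $U$, $r_{t_i}\to r$ uniformly and $g(t_i)\to l$ smoothly, so the inequality
passes to the limit.
\end{proof}

\section{Tangent cones and orbifold charts}\label{orbsec}

We first show that few minimising geodesics pass through a region of small
curvature radius. This will exclude several cones meeting at $x$.

\begin{lemma}\label{neck}
There is $\si_0>0$ such that the following holds at each time $t$. Let
$0<\si\le\si_0$, $0<\ep\le1/20$ and $\rho(p,t)\ge\si/4$. Let
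$Z\subseteq B_t(p,3\si)$ be measurable, and suppose that every minimising
geodesic from $p$ to a point of $Z$ meets $\{\rho<\ep\si\}$. Then
$\vol_tZ\le C\ep^2\si^4$.
\end{lemma}

\begin{proof}
Take $\si_0\le\rho_0$. Let $\gamma:[0,b]\to M$ be the unit speed minimising
geodesic from $p$ to a point of $Z$ outside the cut locus. Let $m<\ep\si$ be the
minimum of $\rho$ on $\gamma$, attained at $a_0$. As $\rho$ is $1$-Lipschitz, the
interval $I=[a_0-m,a_0]$ lies in $[\si/7,b]$, and $\rho\le2m$ on $\gamma(I)$.

Let $\ell(a)$ be the length of the part of $\gamma$ in $\{\rho<a\}$. By \eqref{Y},
and since $\gamma$ minimises, $\ell(a)\le4Na$ for $a\le\si$. Also $\ell\le3\si$.
So
\[
\int_\gamma\rho^{-1}=\int_m^\infty\frac{\ell(a)}{a^2}\,da\le4N\log\frac\si m+3 .
\]
By \eqref{curv} and \eqref{riccati}, $(\log(J/a^3))'\le C(1+\log(\si/m))$ on
$(0,b]$. Choose $\si_0$ with $3C\si_0\le1$ for this $C$. Integration then gives
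$J(b)\le C(\si/m)J(a)$ for $a\in I$. Averaging over $I$,
\[
J(b)\le C\si m^{-2}\int_IJ\,da
\le C\si\int_0^{a_*}\mathbf 1_{\{\rho<2\ep\si\}}\,\rho^{-2}J\,da ,
\]
where $a_*$ is the cut distance in the direction $\gamma'(0)$. The last expression
depends only on this direction. Integrate over the directions and the radii
$b<3\si$ which correspond to $Z$, and use \eqref{rho2}:
\[
\vol_tZ\le C\si^2\int_{\{\rho<2\ep\si\}}\rho^{-2}d\mu_t\le C\ep^2\si^4.\qedhere
\]
\end{proof}

\begin{theo}\label{cones}
Let $\si_i\downto0$. A subsequence of $(U,\si_i^{-2}l,r/\si_i)$ converges, in the
sense of {\rm(E)}, to $((\R^4\setminus\{0\})/\Gamma,\delta,|\cdot|)$ for a finite
group $\Gamma\subset O(4)$ acting freely on $S^3$. In particular
$r^{2+k}|\nabla^k\Rm(l)|\to0$ as $r\to0$, for every $k\ge0$.
\end{theo}

\begin{proof}
Since $X$ is a length space with more than one point, all small spheres about $x$
are nonempty. By Lemma \ref{near}, (E) applies and gives a limit
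$(F,l_\infty,r_\infty)$.

\smallskip\noindent{\bf Step 1: the limit is a flat cone.} The curvature energy is
scale invariant and finite on $U$. So its value on $\{a\si_i\le r\le b\si_i\}$
tends to zero, and $F$ is flat.

The same reasoning applies to $\Delta r^{-2}$. By Lemma \ref{near},
$\nu=\Delta r^{-2}+Cr^{-3}$ is a nonnegative Radon measure on $U$. Let $\eta$ be a
cutoff which equals $1$ on $[2\ep,r_1/3]$ and is supported in $[\ep,r_1/2]$, with
$|\eta'(a)|\le C/a$ and $\eta'=0$ on $[2\ep,r_1/3]$. By the volume bound,
\[
\int\eta(r)\,d\nu\le\int_U\big(2r^{-3}|\eta'(r)|+Cr^{-3}\big)\le C ,
\]
independently of $\ep$. So the signed measure $\Delta r^{-2}$ has finite total
variation near $x$. In dimension four this measure is scale invariant. Hence
$r_\infty^{-2}$ is weakly harmonic on $F$, and $r_\infty$ is smooth.

Through each point of $U$ runs a geodesic towards $x$, along which $r$ decreases
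at unit speed. This property passes to the limit, so $|\nabla r_\infty|=1$.
Harmonicity of $r_\infty^{-2}$ now reads $\Delta r_\infty=3/r_\infty$, and
Bochner's formula gives $|\nabla^2r_\infty|^2=3/r_\infty^2$. This is the case of
equality in the Cauchy--Schwarz inequality on $(\nabla r_\infty)^\perp$, so
\[
\nabla^2r_\infty=(l_\infty-dr_\infty^2)/r_\infty .
\]
As $r_\infty$ is proper, its gradient flow identifies $F$ with
$(0,\infty)\times\Sigma$ and $l_\infty$ with $dr_\infty^2+r_\infty^2g_\Sigma$,
where $\Sigma$ is closed. Since $F$ is flat, $g_\Sigma$ has constant curvature
$1$.

\smallskip\noindent{\bf Step 2: $\Sigma$ is connected.} Suppose that
$\Sigma_1,\Sigma_2$ are distinct components, and fix $q\in\Sigma_1$ and
$\ep\le1/20$. Put
\[
\si=\si_i,\qquad p=\Phi_i(1,q),\qquad Z=\Phi_i\big((\tfrac12,1)\times\Sigma_2\big).
\]
For large $i$ we have $\rho_T(p)>\si/4$, $d_X(p,\cdot)<5\si/2$ on $Z$, and
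$\vol_lZ\ge c_0\si^4$ with $c_0>0$ independent of $\ep$. Moreover, no curve in
$\{\ep\si/2\le r\le5\si\}$ joins $p$ to $Z$, because it would lift by $\Phi_i$ to
$F$.

Fix such an $i$, and take $t$ close to $T$. A minimising $g(t)$-geodesic from $p$
to a point of $Z$ has length less than $3\si$, so it stays in
$\{r\circ f<5\si\}$. It must therefore meet $\{r\circ f<\ep\si/2\}$. There
$\rho(\cdot,t)<\ep\si$, by \eqref{rhoT} and $\rho_T\le r$. Lemma \ref{neck} gives
$c_0\le C\ep^2$, which is false for small $\ep$. Hence $\Sigma=S^3/\Gamma$.

\smallskip
For the last statement, apply the convergence with $\si_i=r(z_i)$ for an
arbitrary sequence $z_i\to x$ in $U$.
\end{proof}

\begin{theo}\label{orbifold}
$X$ is a $C^0$ Riemannian orbifold, in the following sense. For each $x\in S$
there are $a>0$, a finite group $\Gamma\subset O(4)$ acting freely on $S^3$, and a
$\Gamma$-invariant map $\phi:D_a\to X$ with $\phi(0)=x$, such that:
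\begin{itemize}
\item[(a)] $\phi$ induces a homeomorphism from $D_a/\Gamma$ onto a neighbourhood
of $x$, which is a diffeomorphism away from $0$;
\item[(b)] $\phi^*l\to\delta$ and $d_X(x,\phi(y))/|y|\to1$ as $y\to0$.
\end{itemize}
All sufficiently small punctured balls about $x$ are connected.
\end{theo}

\begin{proof}
Let $\si_i=2^{-i}$ and $A_i=D_{\si_i/8,8\si_i}$. Below, $o(\cdot)$ refers to
$i\to\infty$ and is uniform in $y$. Theorem \ref{cones} applies to every
subsequence. So for all large $i$ there are a finite group
$\Gamma_i\subset O(4)$, acting freely on $S^3$, and a map $\phi_i:A_i\to U$ which
induces an embedding of $A_i/\Gamma_i$, such that
$\phi_i(A_i)\supseteq\{\si_i/4\le r\le4\si_i\}$ and
\begin{equation}\label{charts}
|\phi_i^*l-\delta|+\si_i|D(\phi_i^*l)|+\si_i^{-1}\big|r\circ\phi_i-|y|\big|=o(1).
\end{equation}

\noindent{\bf Step 1: aligning the annuli.} The annulus
$A_i'=D_{\si_i/3,2\si_i}$ is simply connected, and
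$\phi_{i+1}(A_i')\subseteq\phi_i(A_i)$. So $\phi_{i+1}=\phi_i\circ\psi_i$ on $A_i'$
for some $\psi_i:A_i'\to A_i$. This map is a local isometry from $\phi_{i+1}^*l$
to $\phi_i^*l$. By \eqref{charts} and the transformation rule for Christoffel
symbols, $D\psi_i$ is orthogonal up to $o(1)$, and $D^2\psi_i=o(\si_i^{-1})$.

Let $P_i$ be the mean of $D\psi_i$ over $A_i'$, and let
$Q_i=P_i(P_i^TP_i)^{-1/2}\in O(4)$. Then $D\psi_i=Q_i+o(1)$. Since
$|\psi_i(y)|=|y|+o(\si_i)$, there is no translation part, and
$\psi_i(y)=Q_iy+o(\si_i)$.

For $G\in\Gamma_{i+1}$, the map $\psi_i\circ G$ is another lift of $\phi_{i+1}$.
So $\psi_i\circ G=G'\circ\psi_i$ for some $G'\in\Gamma_i$. Taking means of the
derivatives gives $P_iG=G'P_i$, and hence $Q_iG=G'Q_i$. Thus
$Q_i\Gamma_{i+1}Q_i^{-1}\subseteq\Gamma_i$. The orders $|\Gamma_i|$ are therefore
eventually nonincreasing, hence eventually constant, and then this inclusion is
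an equality.

Starting from a large index, replace $\phi_{i+1}$ by $\phi_{i+1}\circ Q_i^{-1}$
inductively. This preserves \eqref{charts}. Now all the $\Gamma_i$ are one group
$\Gamma$, each $\psi_i$ commutes with $\Gamma$, and
\[
\si_i^{-1}|\psi_i(y)-y|+|D\psi_i-{\rm Id}|=o(1).
\]

\smallskip\noindent{\bf Step 2: pasting.} Fix a smooth function $\eta$ with
$\eta=1$ on $[0,0.6]$ and $\eta=0$ on $[0.9,\infty)$. Define
\[
\phi(y)=\phi_i\big(y+\eta(|y|/\si_i)(\psi_i(y)-y)\big)
\qquad\text{for }\si_{i+1}\le|y|\le\si_i .
\]
Then $\phi=\phi_i$ for $0.9\le|y|/\si_i\le1.2$. So $\phi$ is smooth and
$\Gamma$-invariant on a punctured disc, and it satisfies (b). Choose $a_1$ so
small that $\phi$ is a local diffeomorphism on $D_{0,a_1}$, with
$|y|/2\le r\circ\phi\le2|y|$.

The induced map on $D_{0,a_1}/\Gamma$ is proper over $U'=\{0<r<a_1/4\}$. So the
number of preimages is locally constant on $U'$. For large $i$, a point with
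$r=\si_i$ has exactly one preimage, since by (b) its preimages lie where
$\phi=\phi_i$. Every point of $U'$ is joined within $U'$ to such a point, by a
minimising geodesic towards $x$. Hence every point of $U'$ has exactly one
preimage. This proves (a), with $a=a_1/8$ and $\phi(0)=x$.

Finally let $b<a$. The same geodesics join each point of $\{0<r<b\}$, within this
set, to its connected subset $\phi(D_{0,b/2})$.
\end{proof}

\section{Continuing the flow}\label{extsec}

The groups in Theorem \ref{orbifold} act linearly. So these charts, together with
those of $X\setminus S$, already make $X$ a smooth closed orbifold, on which $l$
is a continuous orbifold metric. The distance of $l$ is $d_X$. Indeed, both are
length metrics inducing the topology of $X$, and they agree locally off the
finite set $S$.

\begin{theo}\label{extend}
There are $\hat T>0$ and a smooth orbifold Ricci flow $\hat g(t)$,
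$t\in(0,\hat T)$, on $X$ such that $(X,d_{\hat g(t)})\to(X,d_X)$ in the
Gromov--Hausdorff sense as $t\downto0$.
\end{theo}

\begin{proof}
Interpolating between $l$ and $\delta$ near the origins of the charts gives
smooth orbifold metrics $l_i\to l$ uniformly. Let $\ep>0$ be a small universal
constant. After discarding finitely many terms, we may fix $h$ among the $l_i$ so
that $|l_i-h|_h\le\ep$ for all $i$. In this proof, norms and $\nabla$ refer to
$h$, and $C_0$ denotes universal constants.

Let $g=g_i(t)$ be the Ricci--DeTurck flow with background $h$ and $g(0)=l_i$.
With $P=\partial_t-g^{ab}\nabla_a\nabla_b$, its equation has the form \cite{Shi}
\[
Pg=\Rm(h)*g*g^{-1}+g^{-1}*g^{-1}*\nabla g*\nabla g .
\]
Let $k$ be a fixed smooth metric with $|k-h|\le\ep$. As long as $|g-h|\le2\ep$, we
compute
\begin{align}
P|g-k|^2&\le-(\tfrac32-C_0\ep)|\nabla g|^2+C(h,k)\le-|\nabla g|^2+C(h,k),
\label{P0}\\
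P|\nabla g|^2&\le-|\nabla^2g|^2+C_0|\nabla g|^4+C(h).\label{P1}
\end{align}
The maximum principle, applied in a chart at the maximum, and \eqref{P0} give
\begin{equation}\label{C0}
|g_i(t)-k|^2\le\sup_X|l_i-k|^2+C(h,k)\,t .
\end{equation}
Taking $k=h$, we see that $|g-h|<2\ep$ persists up to a time $\hat T=\hat T(h)$,
for as long as the solution exists.

Next put $H=(\ep+|g-h|^2)|\nabla g|^2$. The cross term in $PH$ is at most
\[
C_0\ep|\nabla g|^2|\nabla^2g|\le\ep|\nabla^2g|^2+C_0^2\ep|\nabla g|^4 .
\]
For small $\ep$, \eqref{P0} and \eqref{P1} therefore give
\[
PH\le-\tfrac12|\nabla g|^4+C(h)\le-H^2+C(h).
\]
Hence $|\nabla g|^2\le C(h)/t$. So, away from $t=0$, each component of $g$ in a
chart solves a uniformly parabolic equation with bounded right hand side. The
Krylov--Safonov, $L^p$ and Schauder estimates bound all derivatives of $g$ there,
independently of $i$.

Thus every $g_i$ exists on $[0,\hat T)$, and a subsequence converges smoothly on
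$X\times(0,\hat T)$ to a solution $g_\infty$. In the limit, \eqref{C0} with $k=l_j$
gives
\[
\limsup_{t\downto0}\ \sup_X|g_\infty(t)-l_j|\le\sup_X|l-l_j| .
\]
Letting $j\to\infty$, we find that $g_\infty(t)\to l$ uniformly as $t\downto0$.
Hence $d_{g_\infty(t)}\to d_X$ uniformly.

Finally, $\partial_tg_\infty=-2\Rc(g_\infty)+\mathcal L_Vg_\infty$, where $V(t)$ is
the DeTurck vector field, a smooth orbifold vector field. Let $\Psi_t$,
$t\in(0,\hat T)$, be the flow of $-V$ with $\Psi_{\hat T/2}={\rm Id}$. Then
$\hat g(t)=\Psi_t^*g_\infty(t)$ is an orbifold Ricci flow, and it is isometric to
$g_\infty(t)$ at each time.
\end{proof}

\begin{thebibliography}{BKN}

\bibitem[An]{An} Anderson, M., \emph{Ricci curvature bounds and Einstein metrics
on compact manifolds}, J. Amer. Math. Soc. 2 (1989), 455--490.

\bibitem[AC]{AC} Anderson, M., Cheeger, J., \emph{Diffeomorphism finiteness for
manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded}, Geom.
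Funct. Anal. 1 (1991), 231--252.

\bibitem[Ba]{Ba} Bamler, R., \emph{Convergence of Ricci flows with bounded scalar
curvature}, Ann. of Math. 188 (2018), 753--831.

\bibitem[BZ1]{BZ1} Bamler, R., Zhang, Q., \emph{Heat kernel and curvature bounds
in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017), 396--450.
Numbering as in arXiv:1501.01291.

\bibitem[BZ2]{BZ2} Bamler, R., Zhang, Q., \emph{Heat kernel and curvature bounds
in Ricci flows with bounded scalar curvature, Part II}, Calc. Var. Partial
Differential Equations 58 (2019); arXiv:1506.03154.

\bibitem[BKN]{BKN} Bando, S., Kasue, A., Nakajima, H., \emph{On a construction of
coordinates at infinity on manifolds with fast curvature decay and maximal volume
growth}, Invent. Math. 97 (1989), 313--349.

\bibitem[CC1]{CC1} Cheeger, J., Colding, T., \emph{Lower bounds on Ricci
curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996),
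189--237.

\bibitem[CC2]{CC2} Cheeger, J., Colding, T., \emph{On the structure of spaces
with Ricci curvature bounded below II}, J. Differential Geom. 54 (2000), 13--35.

\bibitem[CGT]{CGT} Cheeger, J., Gromov, M., Taylor, M., \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem[CW]{CW} Chen, X., Wang, B., \emph{On the conditions to extend Ricci flow
(III)}, Int. Math. Res. Not. (2013), no. 10, 2349--2367.

\bibitem[DeT]{DeT} DeTurck, D., \emph{Deforming metrics in the direction of their
Ricci tensors}, J. Differential Geom. 18 (1983), 157--162.

\bibitem[Hk]{Hk} Hamanaka, S., \emph{Ricci flow with bounded curvature
integrals}, Pacific J. Math. 314 (2021), 283--309.

\bibitem[Ha1]{Ha1} Hamilton, R., \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. 17 (1982), 255--306.

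\bibitem[Ha2]{Ha2} Hamilton, R., \emph{A compactness property for solutions of
the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem[Ha3]{Ha3} Hamilton, R., \emph{Three-orbifolds with positive Ricci
curvature}, in Collected papers on Ricci flow, International Press (2003).

\bibitem[KL]{KL} Kleiner, B., Lott, J., \emph{Geometrization of
three-dimensional orbifolds via Ricci flow}, Ast\'erisque 365 (2014), 101--177.

\bibitem[LSU]{LSU} Ladyzhenskaya, O., Solonnikov, V., Ural'tseva, N.,
\emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc.
(1968).

\bibitem[Li]{Li} Lieberman, G., \emph{Second order parabolic differential
equations}, World Scientific (1996).

\bibitem[LS]{LS} Liu, J., Simon, M., \emph{Volume estimates and convergence
results for solutions to Ricci flow with $L^p$ bounded scalar curvature},
arXiv:2410.08667 (2024).

\bibitem[OAI]{OAI} OpenAI, \emph{Bounded scalar curvature and smooth extension of
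four-dimensional Ricci flow}, preprint, September 2026, github.com/openai/math.

\bibitem[Pe]{Pe} Perelman, G., \emph{The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159 (2002).

\bibitem[Se]{Se} \v Se\v sum, N., \emph{Curvature tensor under the Ricci flow},
Amer. J. Math. 127 (2005), 1315--1324.

\bibitem[Shi]{Shi} Shi, W.-X., \emph{Deforming the metric on complete Riemannian
manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[Si0]{Si0} Simon, M., \emph{Deformation of $C^0$ Riemannian metrics in
the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002), 1033--1074.

\bibitem[Si1]{Si1} Simon, M., \emph{Some integral curvature estimates for the
Ricci flow in four dimensions}, arXiv:1504.02623 (2015).

\bibitem[Si2]{Si2} Simon, M., \emph{Extending four dimensional Ricci flows with
bounded scalar curvature}, Comm. Anal. Geom. 28 (2020), 1683--1754;
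arXiv:1504.02910.

\bibitem[Ti]{Ti} Tian, G., \emph{On Calabi's conjecture for complex surfaces with
positive first Chern class}, Invent. Math. 101 (1990), 101--172.

\bibitem[To]{To} Topping, P., \emph{Diameter control under Ricci flow}, Comm.
Anal. Geom. 13 (2005), 1039--1055.

\bibitem[Wa]{Wa} Wang, B., \emph{On the conditions to extend Ricci flow (II)},
Int. Math. Res. Not. (2012), no. 14, 3192--3223.

\bibitem[Ye]{Ye} Ye, R., \emph{The logarithmic Sobolev inequality along the Ricci
flow}, arXiv:0707.2424 (2007).

\bibitem[Zh1]{Zh1} Zhang, Q., \emph{A uniform Sobolev inequality under Ricci
flow}, Int. Math. Res. Not. (2007), rnm056; erratum, rnm096.

\bibitem[Zh2]{Zh2} Zhang, Q., \emph{Bounds on volume growth of geodesic balls
under Ricci flow}, Math. Res. Lett. 19 (2012), 245--253.

\end{thebibliography}
\end{document}
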